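\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\left[#1\right]_{av}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{One critical behavior on two segments:\\
Rigorous Ising reduction of the 2d Blume-Capel model at strong
bond randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the square-lattice Blume-Capel ferromagnet with bimodal
random bonds. Simulations have disagreed on whether the transitions
descending from the first-order and second-order regimes of the pure
model share their critical exponents. We prove that, when the ratio
$r$ of weak to strong coupling is small, both transitions are
described by one spin-1/2 random-bond Ising model. For each crystal
field $0<\Delta<2$, the disorder-averaged spin correlations in the
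critical region lie, up to constant factors, between those of the
Ising model at two temperatures whose relative difference is at most a
power of $r$. The bounds hold at all distances and for all large
lattice sizes. After a rescaling of the temperature and of $r$, the
Ising model does not depend on $\Delta$. A strong violation of
universality is thereby excluded over a range of reduced temperatures
whose number of decades diverges as $r\to0$. We also obtain the
transition temperature,
$T_c=(4-\Delta)/[\ln(1/r)-\ln\ln(1/r)+O(1)]$. The innermost range of
reduced temperatures, at fixed $r$, is not resolved.
\end{abstract}

\maketitle

\section{Introduction: Universality Along One Critical Line}
\label{sec:1}

Continuous transitions that separate the same pair of phases are
expected to share their critical exponents. Quenched bond randomness
tests this expectation severely, because in $d=2$ it removes the latent
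heat of first-order transitions~\cite{AW,HB} and so creates critical
points with no counterpart in the pure system~\cite{Cardy}. The
Blume-Capel (BC) model~\cite{Blume,Capel} is a natural testing ground.
On the square lattice its pure phase boundary is second order for
crystal fields $\Delta<\Delta_t\simeq1.965$ and first order for
$\Delta_t<\Delta<2$~\cite{Silva}. Renormalization-group calculations
assigned the ex-first-order segment a fixed point of its
own~\cite{FB}. Malakis \emph{et al.}~\cite{M09,M10} then measured, at
bond ratio $r=0.6$, the exponent $\nu\simeq1$ at $\Delta=1$ and
$\nu=1.30(6)$ at $\Delta=1.975$, and concluded that universality is
strongly violated. Later simulations by Fytas \emph{et al.}~\cite{F18}
found Ising behavior on both segments beyond a crossover length, and
Ising behavior has also been reported for a random crystal
field~\cite{V20}. The evidence on either side is numerical. Recent
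rigorous work has determined the rounding length of the weakly
disordered Potts model~\cite{SuSun} and the interface scaling limit of
the weakly disordered spin-1/2 Ising model~\cite{OAI}. We know of no
theorem that compares the critical behaviors on the two segments.

In the present work we prove such a theorem at strong randomness, for
the bond distribution of Refs.~\cite{M09,F18}. The physical picture is
that of a magnet near the percolation threshold, where order is carried
by singly connected links~\cite{Coniglio,ACCN}. In the BC model the
cheapest way to break such a link is to vacate a site that has exactly
two strong bonds. This acts like a thermal break of an Ising bond, on
either segment. Our task is to show that all other vacancy excitations,
including the attraction between vacancies that drives the pure
first-order transition, amount at most to a small shift of temperature,
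at every length scale.

The model is defined on the $L\times L$ periodic lattice by
\begin{equation}
H=-\sum_{e=\langle ij\rangle}J_e s_is_j+\Delta\sum_i s_i^2,
\qquad s_i\in\{0,\pm1\}.
\end{equation}
Independently and with probability $1/2$ each, a bond is \emph{strong},
$J_e=J_1=2/(1+r)$, or \emph{weak}, $J_e=J_2=rJ_1$. We write
$\av{\cdots}$ for the disorder average, $s_A=\prod_{i\in A}s_i$ for a
set $A$ of sites, and $d_i$ for the number of strong bonds at $i$.
Long-range order means $m^2>0$, where
\begin{equation}
\chi_L=L^{-2}\sum_{i,j}\av{\langle s_is_j\rangle},\qquad
m^2=\limsup_{L\to\infty}\chi_L/L^2 .
\end{equation}

The \emph{reference model} has Ising spins $\sigma_i=\pm1$ on the same
disorder realization, with weight $\prod_e(1+\theta_e\sigma_i\sigma_j)$
and
\begin{equation}
\label{eq:ref}
\theta_e(x,y)=v_iv_j\times
\begin{cases}1,&e\text{ strong},\\ y,&e\text{ weak},\end{cases}
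\qquad
v_i=\begin{cases}1-x,&d_i\le2,\\ 1,&d_i\ge3.\end{cases}
\end{equation}
It is a nearest-neighbor ferromagnet whose bond disorder has
finite-range correlations. Let $\Gamma_A(x,y)=\av{\langle\sigma_A\rangle}$.
We introduce a scaled inverse temperature and a scaled bond ratio,
\begin{equation}
\label{eq:scaled}
B=\frac{2J_1-\Delta}{T},\qquad
\kappa=\frac{J_2}{2J_1-\Delta}=\frac{2r}{4-\Delta(1+r)},
\end{equation}
and abbreviate $\Gamma_A(B)=\Gamma_A(e^{-B},\kappa B)$. Let
$B_*(\kappa)$ be the threshold in $B$ for long-range order of the
reference model. As functions of $B$ and $\kappa$, neither $\Gamma_A$
nor $B_*$ involves $\Delta$.

\begin{theorem}
\label{thm:main}
Fix $0<\Delta<2$, $W>0$, and
$0<g<\min(\Delta,2-\Delta)/[8(4-\Delta)]$. There are constants $c>0$
and $L_0$ such that, for all sufficiently small $\kappa$ and with
$h=\kappa^g$,
\begin{equation}
\label{eq:main}
c^{|A|}\,\Gamma_A(B-h)\le\av{\langle s_A\rangle}\le
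2^{|A|}\,\Gamma_A(B+h)
\end{equation}
for every set $A$, every $L\ge L_0$, and every $B$ with
$|B-B_*|\le W$.
\end{theorem}

The range $0<\Delta<2$ contains the whole first-order segment of the
pure model, and both crystal fields studied in Ref.~\cite{M09}.

\section{Two-Stage Comparison Scheme}
\label{sec:2}

In the first stage we bound the BC model by two Ising models, for each
disorder realization. In the second stage we show that, after
averaging, the difference between these two models is absorbed by a
small change of the weak coupling.

\subsection{Small parameters and correlation inequalities}

In this section $K=J_1/T$, $y=J_2/T$, and $D=\Delta/T$ are treated as
independent parameters. Put
\begin{equation}
a=e^{-(K-D)},\qquad b=e^{-D},\qquad x=a^2b=e^{-(2K-D)},\qquad
\zeta=\max(a,b),
\end{equation}
so that $e^{-K}=ab$. We fix $M\ge1$ and an integer $N\ge1$, and assume
\begin{equation}
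\label{eq:hyp}
x/M\le y\le Mx,\qquad a^N\le b,\qquad \zeta\le\zeta_0 ,
\end{equation}
with $\zeta_0$ sufficiently small. The constants $\zeta_0,c,C$, and
those in $O(\cdot)$, depend only on $M$ and $N$. We set $n=2N+2$, so
that $a^{n/2}\le ab$, and take $L\ge n$. The set $A$ is fixed
throughout. A \emph{cluster} is a connected component of the strong
bonds, possibly a single site. It is \emph{small} if it has fewer than
$n$ sites and does not meet $A$.

We use the Griffiths-Ginibre inequalities~\cite{Griffiths,Ginibre}. For
ferromagnetic pair couplings and even single-site weights, monomials
$f_1,f_2$ in the spins satisfy $\langle f_1\rangle\ge0$ and
$\langle f_1f_2\rangle\ge\langle f_1\rangle\langle f_2\rangle$. Hence
correlations increase with each coupling and decrease with the weight
of the state $s_i=0$ at each site. Also, reversing the signs of some
couplings of an Ising ferromagnet cannot increase
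$|\langle\sigma_A\rangle|$.

For Ising couplings $\theta_e\in[0,1]$ write
$F(\theta)=\langle\sigma_A\rangle$ and
$\nabla_eF=F|_{\theta_e=1}-F|_{\theta_e=0}$. Three elementary facts
will be needed.
\begin{itemize}
\item[(a)] $\frac12\nabla_eF\le\partial F/\partial\theta_e\le2\nabla_eF$.
Indeed, $F$ is a linear function of $\theta_e$ divided by
$1+\alpha\theta_e$, with $0\le\alpha\le1$. Its derivative is therefore
$\nabla_eF\,(1+\alpha)/(1+\alpha\theta_e)^2$.
\item[(b)] Multiplying $\theta_e$ by $1-q$ changes $F$ into
$(1-p)F+pF|_{\theta_e=0}$, with $q/2\le p\le q$. Indeed, the new bond
weight is $(1-q)(1+\theta_e\sigma_i\sigma_j)+q$, and deleting a bond
multiplies the partition function by a factor between $1/2$ and $1$.
\item[(c)] A set of sites that avoids $A$, and is attached to the rest
by at most one bond, can be removed without changing $F$. This follows
from spin-flip symmetry.
\end{itemize}

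\subsection{Vacancy expansion}

Let $K_e=J_e/T$. Checking the cases of zero, one, and two vacancies on
a bond shows that the BC weight is proportional to
\begin{equation}
\label{eq:exp}
\prod_i z_i^{1-s_i^2}\prod_e\Big[1+s_is_j\tanh K_e
+(\cosh K_e-1)(1-s_i^2)(1-s_j^2)\Big],\qquad
z_i=\frac{e^{D}}{\prod_{e\ni i}\cosh K_e}.
\end{equation}
For $d_i=2$ we have $z_i=4x[1+O(x)]$. Omitting the last term in the
bracket gives the \emph{decorated model}, an inhomogeneous version of
the spin-1 model of Horiguchi and Wu~\cite{Horiguchi,Wu}. With
$f_e=\sqrt{\tanh K_e}$,
\begin{equation}
1+f_e^2s_is_j=\tfrac12\sum_{\tau=\pm1}(1+f_es_i\tau)(1+f_es_j\tau).
\end{equation}
Each bond thus consists of two \emph{legs} of strength $f_e$, joined by
an Ising spin $\tau$. A leg weight $1+fs\tau$ is a ferromagnetic
Boltzmann factor times a function of $s^2$, so the Griffiths
inequalities apply to the decorated model.

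Expand Eq.~(\ref{eq:exp}) over the set $E_0$ of bonds on which the last
term is chosen. All coefficients are nonnegative. Given $E_0$, we have
the decorated model with the endpoints of $E_0$ held vacant. A related
three-valued bond variable appears in Ref.~\cite{AHP}.

The decorated model can be converted to an Ising model one site at a
time. Let $\delta_1=C_1\zeta^{1/8}$, where the large constant $C_1$ is
fixed in Sec.~\ref{sec:2c}. Note that
$\sqrt y=O(\zeta^{3/2})\ll\delta_1$.

\begin{lemma}
\label{lem:site}
Let $i\notin A$ have $d_i\in\{1,2\}$ and $z_i=4x[1+O(x)]$. Suppose that
its weak legs have strength at most $\sqrt y$, and that its legs end on
Ising spins of an otherwise arbitrary ferromagnet. Replace $s_i$ by an
Ising spin, multiply its strong legs by $1-(1\mp\delta_1)x$, and
multiply its weak legs by $1\pm\delta_1$. Then $\langle s_A\rangle$
does not decrease for the upper signs, and does not increase for the
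lower signs.
\end{lemma}

\emph{Proof.} A strong leg is a leg of strength $1$ in series with an
Ising bond, which we count as part of the rest of the system. We may
therefore assume that the strong legs have strength $1$. Let $S$ and
$S'$ be the sets of spins at the ends of the strong and weak legs.

For a partition $\pi$ of $S\cup S'$, let $\one_\pi$ indicate that the
spins agree within each block. In the system without site $i$, put
$Z_\pi=\langle\one_\pi\rangle$ and
$F_\pi=\langle s_A\one_\pi\rangle/Z_\pi$. By the Griffiths
inequalities, $1/8\le Z_\pi\le1$, and $F_\pi$ increases when blocks are
merged. For $X\subset S'$, let $\pi(X)$ consist of the block $S\cup X$
and singletons. Let $o$ be the partition into singletons, and put
$R_\pi=Z_\pi(F_\pi-F_{\pi(\emptyset)})$. If summing over the spin at
$i$ produces the weight $\sum_\pi w_\pi\one_\pi$, then
\begin{equation}
\label{eq:ratio}
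\langle s_A\rangle-F_{\pi(\emptyset)}
=\sum_\pi w_\pi R_\pi\Big/\sum_\pi w_\pi Z_\pi .
\end{equation}

For $s_i=\pm1$, a weak leg $l$ has weight
$(1-f_l)(1+u_l\one_{s_i=\tau_l})$, where $u_l=2f_l/(1-f_l)=O(\sqrt y)$.
Write $u^X=\prod_{l\in X}u_l$. Before the replacement, the site weight
is proportional to
\begin{equation}
\sum_Xu^X\one_{\pi(X)}+w\one_o,\qquad
w=\frac{z_i}{2^{d_i}\prod_l(1-f_l)}=O(x).
\end{equation}
For $d_i=2$ we have $w=x[1+O(\sqrt y)]$.

After the replacement, a strong leg is proportional to
$\one_{\sigma_i=\tau}+\omega$, with
$2\omega=(1\mp\delta_1)x[1+O(x)]$. The site weight becomes
\begin{equation}
\label{eq:after}
\sum_X\tilde u^X\one_{\pi(X)}+\tilde w\one_o
+\sum_{X\ne\emptyset}\ \sum_{\pi\text{ finer than }\pi(X)}
O(x)\,u^X\one_\pi .
\end{equation}
Here $\tilde u_l=u_l(1\pm\delta_1)[1+O(\sqrt y)]$ and $\tilde w=O(x)$,
with $\tilde w=2\omega+2\omega^2$ for $d_i=2$.

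Define the nonnegative quantities
$P_+=\sum_{X\ne\emptyset}u^XR_{\pi(X)}$ and $P_-=-xR_o$. If $d_i=1$,
then $\pi(\emptyset)=o$ and $P_-=0$. For $\pi$ finer than $\pi(X)$ we
have $F_o\le F_\pi\le F_{\pi(X)}$, so that
$|R_\pi|\le8(R_{\pi(X)}+|R_o|)$. The last sum in Eq.~(\ref{eq:after})
therefore contributes $O(\sqrt y)(P_++P_-)$ to the numerator of
Eq.~(\ref{eq:ratio}). Both before and after the replacement, the
denominator is $Z_{\pi(\emptyset)}[1+O(\sqrt y)]$.

Thus $Z_{\pi(\emptyset)}(\langle s_A\rangle-F_{\pi(\emptyset)})$
initially equals $P_+-P_-+O(\sqrt y)(P_++P_-)$. The upper signs raise
it, and the lower signs reduce it, by at least
$[\delta_1-O(\sqrt y)](P_++P_-)\ge0$. \hfill$\square$

\subsection{First stage: a single disorder realization}
\label{sec:2c}

\begin{proposition}
\label{prop:quenched}
Assume Eq.~(\ref{eq:hyp}), and let $\delta=C\zeta^{1/8}$ with $C$ large
enough. Define
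\begin{equation}
\theta^+_e=\theta_e\big((1-\delta)x,(1+\delta)y\big),\qquad
\theta^-_e=(1-\delta x)\,\theta_e\big((1+\delta)x,(1-\delta)y\big),
\end{equation}
except that $\theta_e^-=0$ on weak bonds touching a small cluster. For
every realization,
\begin{equation}
\langle s_A\rangle\le(1+\delta)^{|A|}F(\theta^+).
\end{equation}
If every site of $A$ lies in a cluster of at least $n$ sites, then also
\begin{equation}
\langle s_A\rangle\ge(1-\delta)^{|A|}F(\theta^-).
\end{equation}
\end{proposition}

\emph{Proof of the upper bound.} Holding sites vacant lowers
correlations, so $\langle s_A\rangle$ is at most its value in the
decorated model. Lower $z_i$ to zero if $i\in A$ or
$d_i\in\{0,3,4\}$. At the other sites with $d_i=1$, lower $z_i$ to the
value that it has for $d_i=2$. Apply Lemma~\ref{lem:site}, with the
upper signs, at every remaining spin-1 site. None of these steps
decreases the correlation.

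Summing out the spins $\tau$ leaves an Ising model. Its couplings are
at most $\theta^+$, once each strong bond has been multiplied by $1-x$
for each endpoint that it has in $A$. By (b), these multiplications
reduce $F$ at most by the factor $(1-x)^{4|A|}$.

\emph{Proof of the lower bound.} We proceed in five steps.

\emph{Step 1: occupation of $A$.} For $i\in A$, choose a tree of strong
bonds with $n$ sites that contains $i$, and delete all other bonds. On
this tree the all-plus state has weight $a^{-n}e^{-K}$. A state with
$j\ge1$ occupied sites has weight at most $a^{-j}e^{-K}$, and the empty
state has weight $1$. Every state with a vacancy therefore has relative
weight at most $a$. By the Griffiths inequalities, the full model
satisfies
\begin{equation}
\label{eq:occ}
\Big\langle\prod_{i\in A}s_i^2\Big\rangle\ge(1-3^na)^{|A|}.
\end{equation}
It remains to bound $\langle s_A\rangle$ conditioned on the occupation
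of $A$, so we set $z_i=0$ on $A$. We also delete the weak bonds
touching small clusters, which can only lower the correlation, and
discard these clusters.

\emph{Step 2: polymers.} In the expansion of Eq.~(\ref{eq:exp}), let
$V$ consist of the endpoints of $E_0$ and of all vacant sites with
$d_i\ne2$. Call the vertex sets of the components of $(V,E_0)$
\emph{polymers}. Given the polymers, we have the decorated model with
$V$ vacant and with all other sites of $d_i\ne2$ occupied. Let $Z(V)$
be its partition function, without the factors $z_i$ on $V$. A family
of disjoint polymers $\gamma$ has weight $Z(V)\prod_\gamma\rho(\gamma)$,
where
\begin{equation}
\rho(\gamma)=\prod_{i\in\gamma}z_i\sum_E\prod_{e\in E}(\cosh K_e-1)
\end{equation}
and $E$ runs over the connected bond sets spanning $\gamma$. A single
site with $d_i=2$ is not a polymer.

We have $Z(V\cup\gamma)\le Z(V)$. To see this, restrict the spins of
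$\gamma$ to $\pm1$ in $Z(V)$ and expand the bonds touching $\gamma$.
All terms are nonnegative, and the first is $2^{|\gamma|}Z(V\cup\gamma)$.
Hence $\gamma$ is present with probability at most $\rho(\gamma)$,
whatever the status of the other polymers. The polymers are therefore
stochastically dominated by independent ones with probabilities
$\rho(\gamma)$.

Suppose that $\gamma$ has $k$ sites and that $k'$ strong bonds leave
it. Let its internal strong bonds form $\ell$ components. There are at
least $k-\ell$ such bonds, and each $E$ contains at least $\ell-1$ weak
bonds. There are at most $4^k$ sets $E$. Since $y^2\le ab$,
\begin{equation}
\rho(\gamma)\le C^ke^{Dk-K(k-\ell+k')}y^{2(\ell-1)}
\le C^ka^k(ab)^{k'-1}.
\end{equation}
We compare $a^k(ab)^{k'-1}$ with $x^{\lfloor k'/2\rfloor}$.
\begin{itemize}
\item If $k'=0$, then $k\ge n$, and the ratio is at most $a^{k/2}$.
\item If $k'=1$, the ratio is $a^k$.
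\item If $k'=2$, then $k\ge2$, and the ratio is $a^{k-1}\le a^{k/2}$.
\item If $k'\ge3$, the ratio is at most $a^{k-1}b$.
\end{itemize}
In all cases,
\begin{equation}
\label{eq:rho}
\rho(\gamma)\le x^{\lfloor k'/2\rfloor}(C\zeta^{1/2})^k .
\end{equation}

\emph{Step 3: passage to Ising spins.} For each $V$, apply
Lemma~\ref{lem:site}, with the lower signs, at the remaining spin-1
sites. We obtain an Ising model with $V$ removed, whose couplings
$\theta'$ do not otherwise depend on $V$. They equal $\tanh K_e$ times
one factor for each endpoint outside $A$ with $d_i=2$. This factor is
$1-(1+\delta_1)x$ on a strong bond and $1-\delta_1$ on a weak bond.

Let $\partial\gamma$ be the set of bonds leaving $\gamma$, so that
$|\partial\gamma|\le4k$. By Step 2, the conditioned correlation is at
least the mean of $F(\theta')$ when each $\partial\gamma$ is deleted
independently with probability $\rho(\gamma)$.

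\emph{Step 4: halving the strong bonds.} Let $\mathcal Y(\gamma)$ be
the family of sets $Y\subset\partial\gamma$ that contain at most $k'/2$
strong bonds. Let a subscript $X$ denote deletion of the bonds in $X$.
We claim that, for arbitrary ferromagnetic couplings,
\begin{equation}
\label{eq:half}
F-F_{\partial\gamma}\le2\sum_{Y\in\mathcal Y(\gamma)}(F-F_Y).
\end{equation}
Define
\begin{equation}
Q(Y)=\sum_\sigma(F-\sigma_A)\prod_{e\notin Y}(1+\theta_e\sigma_i\sigma_j)
\prod_{e\in Y}(1-\theta_e\sigma_i\sigma_j).
\end{equation}
Ginibre's inequality gives $Q(Y)\ge0$. Flipping the spins of $\gamma$,
which avoids $A$, gives $Q(Y)=Q(\partial\gamma\setminus Y)$. Deleting a
bond amounts to averaging over its sign, so, with $Z$ the Ising
partition function,
\begin{equation}
Z_X(F-F_X)=2^{-|X|}\sum_{Y\subset X}Q(Y).
\end{equation}
Taking $X=\partial\gamma$ yields
$Z_{\partial\gamma}(F-F_{\partial\gamma})\le
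2^{1-|\partial\gamma|}\sum_{Y\in\mathcal Y(\gamma)}Q(Y)$.
Taking $X=Y$ yields $Q(Y)\le2^{|Y|}Z_Y(F-F_Y)$. Finally,
$Z_Y\le2^{|\partial\gamma|-|Y|}Z_{\partial\gamma}$. Together these
prove Eq.~(\ref{eq:half}).

We now change the random deletion at each $\gamma$ in turn. Instead of
$\partial\gamma$, we delete a random set $Y_\gamma$, equal to each
nonempty $Y\in\mathcal Y(\gamma)$ with probability $2\rho(\gamma)$ and
empty otherwise. By Eq.~(\ref{eq:rho}), it is empty with probability at
least $1/2$. By Eq.~(\ref{eq:half}), the change does not increase the
mean of $F$.

\emph{Step 5: independent bonds.} We use a domination argument in the
spirit of Ref.~\cite{LSS}. Let $\epsilon_e=\delta_1x$ on strong bonds
and $\epsilon_e=\delta_1$ on weak bonds. In addition to the sets
$Y_\gamma$, delete each bond independently with probability
$\epsilon_e$. Let $\Xi$ be the set of all deleted bonds.

Fix $e$ and condition on $\Xi\setminus\{e\}$. An outcome with
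$Y_\gamma=Y\ni e$ gives the same $\Xi\setminus\{e\}$ as the outcome in
which $Y_\gamma$ is empty and the bonds of $Y\setminus\{e\}$ are
deleted individually. The conditional probability of $Y_\gamma=Y$ is
therefore at most
$4\rho(\gamma)/\prod_{e'\in Y\setminus\{e\}}\epsilon_{e'}$.
Moreover,
$\prod_{e'\in Y}\epsilon_{e'}\ge\delta_1^{4k}x^{\lfloor k'/2\rfloor}$,
and at most $C^k$ pairs $(\gamma,Y)$ with $|\gamma|=k$ have $e\in Y$.
By Eq.~(\ref{eq:rho}),
\begin{equation}
\Pr\big(e\in\Xi\,\big|\,\Xi\setminus\{e\}\big)\le
\epsilon_e\Big[1+\sum_{k\ge1}(C\zeta^{1/2}\delta_1^{-4})^k\Big]
\le2\epsilon_e ,
\end{equation}
where the last inequality fixes $C_1$.

Thus $\Xi$ is dominated by independent deletions with probabilities
$2\epsilon_e$. By (b), applied bond by bond, the mean of $F$ is at
least its value at the couplings $(1-4\epsilon_e)\theta'_e$. Since
$\tanh K\ge1-2xb$, these couplings are at least $\theta^-_e$ when
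$\delta$ is a large enough multiple of $\delta_1$. \hfill$\square$

\subsection{Second stage: the disorder average}

\begin{proposition}
\label{prop:averaged}
Under Eq.~(\ref{eq:hyp}), with $\delta'=C\zeta^{1/8}$ and $C$ large
enough,
\begin{equation}
c^{|A|}\,\Gamma_A\big(x,(1-\delta')y\big)\le\av{\langle s_A\rangle}
\le2^{|A|}\,\Gamma_A\big(x,(1+\delta')y\big).
\end{equation}
\end{proposition}

\emph{Proof.} We compare derivatives by local modifications, following
the idea of Aizenman and Grimmett~\cite{AG}. Consider the couplings
$(1-\epsilon)\theta_e(x',y')$, with an extra factor $\lambda$ on the
weak bonds touching small clusters. The parameters range over
$0\le x'\le2x$, $y/2\le y'\le2y$, $0\le\epsilon\le x$, and
$0\le\lambda\le1$. This family contains $\theta^\pm$ and the reference
model. Every coupling is nondecreasing when a weak bond is made strong.
Put $\Phi=\av F$. We shall show that
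\begin{equation}
\label{eq:diff}
|\partial_{x'}\Phi|+|\partial_\epsilon\Phi|\le C\,\partial_{y'}\Phi,
\qquad
|\partial_\lambda\Phi|\le Cy^2\,\partial_{y'}\Phi .
\end{equation}

Let $\Lambda_i$ be the set of bonds with an endpoint within distance
$n$ of $i$. Let $\Omega_i$ be the difference between the values of $F$
with all couplings in $\Lambda_i$ set to $1$ and all set to $0$. By
(a), two sets of couplings that agree outside $\Lambda_i$ satisfy
\begin{equation}
\label{eq:osc}
|F(\theta)-F(\tilde\theta)|\le2\,\Omega_i\sum_e|\theta_e-\tilde\theta_e|.
\end{equation}
Let $U$ be a union of small clusters containing $i$ or a neighbor of
$i$. Suppose that all but at most one of the bonds leaving $U$ have
couplings at most $2y$. Deleting these bonds and using (c) shows that
$F$ is within $Cy\Omega_i$ of its value with $U$ removed. We call this
the \emph{small-cluster bound}.

For a realization $\eta$, let $\eta^e$ and $\eta_e$ be the realizations
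with $e$ made strong and weak. Define
\begin{equation}
\mathcal O=\sum_i\av{\Omega_i},\qquad
\mathcal G=\sum_e\av{F(\eta^e)-F(\eta_e)},\qquad
\mathcal H=\sum_e\av{I_e\nabla_eF},
\end{equation}
where $I_e$ indicates that $e$ is weak and touches no small cluster. By
(a),
\begin{equation}
\partial_{y'}\Phi\ge\mathcal H/4,\qquad
|\partial_{x'}\Phi|+|\partial_\epsilon\Phi|\le C\mathcal O .
\end{equation}
For a weak bond $e\ni i$ touching a small cluster, the small-cluster
bound gives $\nabla_eF\le Cy\Omega_i$. Therefore
$|\partial_\lambda\Phi|\le Cy^2\mathcal O$. It remains to prove
$\mathcal O\le C\mathcal H$.

First, compare the realizations in which $\Lambda_i$ is made entirely
strong and entirely weak. Outside $\Lambda_i$, their couplings lie
above and below the original ones, respectively. Inside, they are at
least $1-5x$ and at most $2y$. By Eq.~(\ref{eq:osc}), the two values of
$F$ differ by at least $\Omega_i/2$. This difference is a sum of
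nonnegative single-bond differences, each with a prescribed pattern on
$\Lambda_i$. Every pattern has probability $2^{-|\Lambda_i|}$. Hence
$\mathcal O\le C\mathcal G$.

Second, consider $F(\eta^e)-F(\eta_e)$ for $e=\langle ij\rangle$. There
are two cases.
\begin{itemize}
\item Neither endpoint lies in a small cluster of $\eta_e$. Apart from
$\theta_e$, only the couplings at $i$ and $j$ change, each by $O(x)$.
The difference is at most $\nabla_eF(\eta_e)+Cx\Omega_i(\eta_e)$.
\item Otherwise, let $U$ be the union of the small clusters of $\eta_e$
that contain $i$ or $j$. Couplings not touching $U$ change only at $i$
or $j$, by $O(x)$. In both realizations, all bonds leaving $U$ are weak
except possibly $e$. By the small-cluster bound, the difference is at
most $C(x+y)\Omega_i(\eta_e)$.
\end{itemize}
Averaging gives $\mathcal G\le2\mathcal H+C(x+y)\mathcal O$. Since
$x+y$ is small and $\mathcal O\le C\mathcal G$, we obtain
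$\mathcal O\le C\mathcal H$. This proves Eq.~(\ref{eq:diff}).

To pass from $\theta^\pm$ to the reference model, we change $x'$ and
$\epsilon$ by at most $\delta x$, and $\lambda$ by at most $1$. By
Eq.~(\ref{eq:diff}), along a straight path these changes are outweighed
by a change of $y'$ of size $C(\delta x+y^2)=O(\delta y)$. Thus
\begin{equation}
\av{F(\theta^+)}\le\Gamma_A\big(x,(1+\delta')y\big),\qquad
\av{F(\theta^-)}\ge\Gamma_A\big(x,(1-\delta')y\big).
\end{equation}
The upper bound now follows from Proposition~\ref{prop:quenched}. For
the lower bound, the event that all sites of $A$ lie in clusters of at
least $n$ sites has probability at least $2^{-n|A|}$. This event and
$F(\theta^-)$ are both increasing in the set of strong bonds, so they
are positively correlated by Harris's inequality~\cite{Harris}.
\hfill$\square$

\section{Phase Transition of the Reference Ising Model}
\label{sec:3}

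We now check that the reference model orders within the range of $y/x$
allowed by Eq.~(\ref{eq:hyp}). We use two standard
results~\cite{Gperc,Grc}. First, $\langle\sigma_i\sigma_j\rangle$ is a
connection probability in the random-cluster model, which lies
stochastically between independent percolations with bond probabilities
$\theta_e$ and $2\theta_e/(1+\theta_e)$. Second, square-lattice bond
percolation has a giant cluster for $p>1/2$ and no infinite cluster for
$p\le1/2$. Comparisons of this kind were used for dilute magnets in
Ref.~\cite{ACCN} and for the pure BC model in Ref.~\cite{GG}.

\begin{proposition}
\label{prop:line}
There is an absolute constant $0<c_0\le1$ such that, for small $x$, the
reference model has long-range order if $y\ge3x$, and has none if
$y\le c_0x$.
\end{proposition}

\emph{Proof.} After averaging over the disorder, the random-cluster
model dominates percolation with $p=(1-x)^2(1+y)/2$. This exceeds $1/2$
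when $y\ge3x$.

For the other direction, multiplying $\theta_e$ by $1-x$ multiplies
$2\theta_e/(1+\theta_e)$ by at most $1-x/2$. The random-cluster model
is therefore dominated by the following process. Open all strong bonds,
and open each weak bond with probability $2y$; this is independent
percolation with $p=1/2+y$. Then cut each half-bond at a site with
$d_i\le2$ independently with probability $q=x/2$.

A site with exactly two open bonds has $d_i\le2$. Mark it if its first
open half-bond, in a fixed order, is cut. Mark every other site
independently with probability $q$. The marks are then independent of
one another and of the open bonds. Call an open self-avoiding path
\emph{admissible} if none of its interior sites is both marked and of
open degree two. Let $\Pi_R(p,q)$ be the probability that an admissible
path runs from the origin to its first visit at distance $R\ge2$. This
event is increasing in the bonds and decreasing in the marks, and
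$\Pi_R$ bounds the averaged correlations beyond distance $R$.

Suppose that a bond $e$ is pivotal for the event. With $e$ closed,
remove one at a time the marks on its endpoints and their neighbors. If
the event appears, we have found a pivotal mark. If it does not, open
$e$. There is then an admissible path, and it must use $e$. Choose an
endpoint $i$ of $e$ that is interior to the path, and close the bonds
at $i$ that are not on the path. The path stays admissible. If $i$ is
now marked, an admissible path must avoid $i$, and would thus have been
admissible with $e$ closed. No such path exists, so the mark at $i$ is
pivotal.

These modifications are local and add no marks, apart from the choice
at the pivotal site. They cost a bounded factor in probability for
$1/2\le p\le3/4$ and $q\le1/2$. Russo's formula gives
$\partial_p\Pi_R\le C_2|\partial_q\Pi_R|$, with $C_2\ge1$ absolute. For
$y\le x/(2C_2)$, integration yields
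$\Pi_R(1/2+y,x/2)\le\Pi_R(1/2,0)$, which tends to zero as $R\to\infty$.
\hfill$\square$

Along the line $x=e^{-B}$, $y=\kappa B$, all reference couplings
increase with $B$. Proposition~\ref{prop:line} therefore gives, for
small $\kappa$,
\begin{equation}
\label{eq:Bstar}
c_0\le\kappa B_*e^{B_*}\le3,\qquad
B_*=\ln(1/\kappa)-\ln\ln(1/\kappa)+O(1).
\end{equation}

\section{Phase Transitions of the Random-Bond $2d$ BC Model}
\label{sec:4}

\subsection{Reduction of both regimes to the reference model}

\emph{Proof of Theorem~\ref{thm:main}.} In the variables of
Eq.~(\ref{eq:scaled}), the parameters of Sec.~\ref{sec:2} are
$x=e^{-B}$ and $y=\kappa B$. For $|B-B_*|\le W$, Eq.~(\ref{eq:Bstar})
confines $y/x$ to $[1/M,M]$, with $M$ depending only on $W$. The
condition $a^N\le b$ reads $\Delta\le N(J_1-\Delta)$. It holds for
small $\kappa$ if $N>\Delta/(2-\Delta)$. Finally,
\begin{equation}
\zeta=x^{\min(\Delta,J_1-\Delta)/(2J_1-\Delta)},\qquad
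x=O\big(\kappa\ln(1/\kappa)\big).
\end{equation}
Hence Proposition~\ref{prop:averaged} applies for small $\kappa$, and
$\delta'B\le\kappa^g=h$. Replacing $B$ by $B+h$ lowers $x$ and raises
$y$ by at least the factor $1+\delta'$. Replacing $B$ by $B-h$ raises
$x$ and lowers $y$ by at least the factor $1-\delta'$. Monotonicity of
$\Gamma_A$ gives Eq.~(\ref{eq:main}). \hfill$\square$

\subsection{Critical behavior along the two segments}

Let $t=B_*-B$, which is the reduced temperature multiplied by a factor
close to $B_*$. Define the correlation length by
\begin{equation}
\xi^{-1}=\liminf_{R\to\infty}\Big(-R^{-1}\ln\,
\limsup_{L\to\infty}\av{\langle s_0s_{(R,0)}\rangle}\Big).
\end{equation}

\begin{corollary}
\label{cor:exp}
Take $\Delta,\Delta'\in(0,2)$, with bond ratios chosen to give the same
small $\kappa$, and with $g$ admissible for both. Let $X$ be any of
$\chi_L$, $\limsup_L\chi_L$, $m^2$, and $\xi$. For $|t|\le1$,
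\begin{equation}
\label{eq:two}
c\,X_\Delta(t+2h)\le X_{\Delta'}(t)\le C\,X_\Delta(t-2h).
\end{equation}
The constants do not depend on $\kappa$ or $L$, and for $\xi$ we may
take $c=C=1$.
\end{corollary}

\emph{Proof.} Apply Theorem~\ref{thm:main}, with $W=2$ and $|A|=2$, to
both models, and eliminate their common reference model. The diagonal
terms of $\chi_L$ lie between two positive constants by
Eq.~(\ref{eq:occ}). Constant factors do not affect $\xi$.
\hfill$\square$

Suppose now that at $\Delta=1$, on one side of the transition,
\begin{equation}
\label{eq:law}
X(t)\asymp X_0(\kappa)\,|t|^{-\phi}\big(1+\big|\ln|t|\big|\big)^{\phi'}
\end{equation}
for $2h\le|t|\le1$, where $\asymp$ means equality up to factors bounded
uniformly in $\kappa$. Equation~(\ref{eq:two}) then forces the same law
at $\Delta'=1.975$ for $4h\le|t|\le1/2$. The exponent, the logarithmic
correction, and the scale $X_0$ all carry over. The implication also
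holds with the two crystal fields exchanged.

This range covers $g\log_{10}(1/\kappa)-O(1)$ decades, a number that
diverges as $r\to0$. The two segments therefore cannot have different
values of $\nu$, $\gamma$, or $\beta$ over it. In particular, $\nu=1$
on one segment and $\nu=1.30$ on the other cannot both hold there.

Equal $\kappa$ means $r'/r\to(4-\Delta')/(4-\Delta)$, which is $0.675$
for these two crystal fields. The comparison thus applies to any
scenario that assigns one universality class to each segment,
independently of the disorder strength.

\subsection{Critical temperatures and microsegregation}

\begin{corollary}
Fix $0<\Delta<2$ and let $r$ be small. The BC model has long-range
order for all $B>B_*+h$, and has none for all $B<B_*-h$. In particular,
every temperature at which long-range order sets in satisfies
\begin{equation}
\label{eq:Tc}
T_c=\frac{2J_1-\Delta}{B_*(\kappa)+O(h)}
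=\frac{4-\Delta}{\ln(1/r)-\ln\ln(1/r)+O(1)} .
\end{equation}
\end{corollary}

\emph{Proof.} For $|B-B_*|\le W$ this follows from
Theorem~\ref{thm:main}. Choose $W$ so large that $y\ge6x$ above this
window and $y\le c_0x/2$ below it. Above the window, lower $y$ to $6x$
at fixed $K$ and $D$. Propositions~\ref{prop:averaged}
and~\ref{prop:line} then give order.

Below the window, there is a constant $B_0$ such that
$\zeta\le\zeta_0$ for $B\ge B_0$. For such $B$, raise $y$ to $c_0x/2$;
the same two propositions exclude order. For $B<B_0$, the coupling $K$
is bounded and $y\le\kappa B_0$. The BC correlations are at most those
of the Ising model with the same couplings. These are in turn bounded
by percolation with $p=(1-e^{-2K})/2+y$, which is below $1/2$ for small
$\kappa$. \hfill$\square$

At $r=0.6$, Ref.~\cite{M09} found that randomness raises $T_c$ at
$\Delta=1.975$, and attributed this to a microsegregation of the
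vacancies away from the strongly connected sites.
Equation~(\ref{eq:Tc}) shows that the enhancement is reversed at strong
randomness. The ratio $T_c(1.975)/T_c(1)$, which is $0.41$ in the pure
model and $0.45$ at $r=0.6$~\cite{M09}, tends to $0.675$ as $r\to0$.
In this limit the segregation is nearly complete: by
Eq.~(\ref{eq:occ}), large clusters are almost fully occupied. The
crystal field survives only through the energy $2J_1-\Delta$ of a
vacancy between two strong bonds.

\section{Conclusions: Common Critical Behavior at Strong Randomness}
\label{sec:5}

We have proved that, at strong bond randomness, the ex-first-order
segment and the second-order segment with $\Delta>0$ reduce to the same
spin-1/2 Ising ferromagnet. The reduction holds for all averaged
correlations $\av{\langle s_A\rangle}$ and at all distances, with an
error that is a power of $r$ in the reduced temperature. It excludes
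the strong violation of universality proposed in
Refs.~\cite{FB,M09,M10} over an unbounded number of decades. It also
gives the Ising scenario of Ref.~\cite{F18} a derivation in a regime
whose diverging length scales are hard to reach by simulation.

The result has definite limits. It requires very small $r$, since our
exponent $g$ is small, and it does not reach the simulated value
$r=0.6$. It does not cover $\Delta\le0$ or $\Delta\ge2$. We have not
computed the exponents of the reference model, for which field theory
predicts the 2d Ising values with logarithmic
corrections~\cite{DD,Shankar}. Finally, the range $|t|\lesssim h$ is
not resolved, so equality of the exponents as $t\to0$ at fixed $r$
remains unproved. Any difference between the two segments must be
confined to that range, whose width vanishes as a power of $r$.

\end{document}
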